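\documentclass[eqsecnum,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}

\begin{document}

\title{On the gluon masses for which the pinch technique propagator
breaks chiral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the pinch technique gluon propagator with a hard mass $m$, the absence of
a Landau pole and the generation of a quark mass have been estimated to require
$m/\Lambda\simeq0.4-0.7$. We replace this estimate by proved bounds. The
nonlinear ladder equation for the quark mass, with exact angular integration,
breaks chiral symmetry precisely when $m$ lies below a threshold $m_\chi$. For
two flavors $0.47<m_\chi/\Lambda<0.48$. For the coupled Landau gauge equations,
in which the wave function is also dynamical, we exclude symmetry breaking for
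all $m\geq\Lambda/2$, assuming only that the quark dressing function obeys
$1/A\leq 10/3$ and is positive. We also show that the running coupling has a
positive K\"all\'en-Lehmann representation throughout the Landau pole free
range. Its timelike pole persists up to $m=1.39\Lambda$, and beyond that mass
the ladder kernel is too weak by a factor of more than $2.8$.
\end{abstract}

\maketitle

\section{Introduction}

The pinch technique (PT) leads to a gauge invariant gluon propagator which is
finite in the infrared \cite{C82,CH86,BP09}. Cornwall \cite{C09} obtained it in
closed form from the one-dressed-loop Schwinger-Dyson equation (SDE) with a
constant gluon mass $m$. The only parameter of this solution is $m/\Lambda$,
where $\Lambda$ is the QCD scale. A light gluon produces a Landau pole, while a
heavy one is too weakly coupled to give mass to the quarks.

\v{S}auli \cite{S09} combined these two requirements into the window
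$m/\Lambda\simeq0.4-0.7$. The upper end was inferred from the rule of thumb
$\alpha(0)\gtrsim2$, without solving the quark equation. We know of no sharper
limit for this propagator. Other massive propagators have been studied
numerically or with an approximate angular integration
\cite{HH91,PC91,NR97,C11,PRSTW}. That work indicates that one gluon exchange
conflicts with a heavy gluon \cite{PC91,C11}, unless the vertex is enhanced
\cite{AP11}.

The mathematical study of the gap equation goes back to \cite{MN74,AJ88}.
Recently A.~Roberts \cite{R26} showed that, for a given wave function $A$,
symmetry breaking is decided by the largest eigenvalue of the linearized kernel.
He also obtained existence for the coupled equations under conditions which he
checked numerically. An upper limit on $m$ needs the opposite statement,
nonexistence with $A$ unknown. The obstacle is that the Landau gauge kernel for
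$A$ changes sign when the gluon is massive. Thus $A$ may fall below $1$, which
strengthens the attraction.

We prove the following. Write the quark propagator as
$S^{-1}=i\gamma\cdot p\,A+B$, and let $m$ exceed the Landau pole value
$m_L=0.4072\Lambda$.
\begin{itemize}
\item[(i)] The ladder equation with $A=1$ has a symmetry breaking solution if
and only if $m<m_\chi$, where
\be\label{main1}
0.47<m_\chi/\Lambda<0.48\quad(N_f=2),\qquad
0.455<m_\chi/\Lambda<0.462\quad(N_f=0).
\ee
For $m\geq m_\chi$ there is none for any function $A\geq1$.
\item[(ii)] The coupled Landau gauge equations for $A$ and $B$ have no symmetry
breaking solution with $A\geq0.3$ when
\be\label{main2}
m\geq0.50\Lambda\quad(N_f\leq2),\qquad m\geq0.48\Lambda\quad(N_f=0).
\ee
\end{itemize}
Neither the sign of $B$ nor its size is restricted, and the equations are not
linearized.

Section II collects the propagator and the quark equations. Section III treats
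the singularities of the coupling and then proves (i) and (ii). All numbers in
the proofs are values of elementary functions, and the quadrature error is
bounded explicitly.

\section{PT propagator and the ladder quark SDE}

We use Euclidean momenta in units of $m$, and $z=q^2$. The product of $g^2$ and
the PT propagator is \cite{C09,S09}
\be\label{D}
D(z)=\frac{\bar g^2(z)}{1+z},\qquad
F(z)\equiv\frac1{b\bar g^2(z)}=J(z)-\frac{12}{11}\,\frac{J(z)-J(-1)}{1+z},
\qquad b=\frac{33-2N_f}{48\pi^2}.
\ee
Here $J=\ln(m^2/\Lambda^2)+2+j$ and, with $\rho(s)=\sqrt{1-4/s}$,
\be
j(z)=z\int_4^\infty\frac{\rho(s)\,ds}{s(s+z)}
=2\sqrt{1+4/z}\,\arsinh\frac{\sqrt z}2-2 .
\ee
Using $j(-1)=\pi/\sqrt3-2$ and partial fractions we find
\be\label{F}
F(z)=f+z\int_4^\infty\frac{\omega(s)\,ds}{s(s+z)},\qquad
\omega(s)=\rho(s)\frac{s+1/11}{s-1}>0,
\ee
where
\be\label{f}
f=\ln\frac{m^2}{\Lambda^2}+2-c,\qquad
c=\frac{12}{11}\Big(2-\frac\pi{\sqrt3}\Big)=0.203128\ldots
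\ee

With $C_F=4/3$, the quark feels the effective coupling
\be\label{lam}
\lambda(z)=\frac{3C_F}{4\pi^2}\,zD(z)=\frac{\lambda_0}{R(z)},\qquad
\lambda_0=\frac{48}{33-2N_f},
\ee
\be\label{R}
R(z)=\Big(1+\frac1z\Big)F(z)=f\Big(1+\frac1z\Big)+R_0(z),\qquad
R_0(z)=c+\Big(1-\frac1{11z}\Big)j(z).
\ee
We record three properties of $R$ for $f>0$. First, (\ref{F}) gives $R_0>0$ and
\be
R_0'(z)=\int_4^\infty\frac{(s+1/11)\rho(s)}{s(s+z)^2}\,ds,\qquad
R_0'(0)=\frac16+\frac1{660}<0.17,
\ee
so $R_0$ is increasing and concave. Second, $z^2R'=z^2R_0'-f$ increases from
$-f$ to $\infty$. Therefore $\lambda$ rises from zero to a single maximum
$\lambda_*$ at some $z_*$, and then falls back to zero. Third,
\be\label{tails}
R(z)\geq f/z\quad(z>0),\qquad R(z)\geq\ln z+f+c-2\quad(z\geq1).
\ee
The last bound follows from $2\arsinh(\sqrt z/2)\geq\ln z$ and
$(1-\frac1{11z})\sqrt{1+4/z}\geq1$.

In the chiral limit and Landau gauge, with $q=p-k$, the ladder (rainbow)
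equations read \cite{RW94}
\begin{align}
B(p)&=({\cal K}\sigma)(p)\equiv\int\frac{d^4k}{4\pi^2}\,
\frac{\lambda(q^2)}{q^2}\,\sigma(k),\qquad
\sigma=\frac{B}{k^2A^2+B^2},\label{Beq}\\
A(p)&=1+\frac{C_F}{p^2}\int\frac{d^4k}{(2\pi)^4}\,
\frac{D(q^2)\,A}{k^2A^2+B^2}
\Big[p\cdot k+2\frac{(p\cdot q)(k\cdot q)}{q^2}\Big].\label{Aeq}
\end{align}
The functions $A$ and $B$ are real and radial, and the angular integral in
(\ref{Aeq}) is done first. A solution is called \emph{symmetry breaking} if
\be\label{class}
0<\int d^4k\,B^2/k^2<\infty .
\ee
This admits the dynamical tail, $B\sim k^{-2}$ up to logarithms. It excludes
the purely logarithmic tail, which describes a current quark mass.

\section{Admissible gluon masses}

\subsection{Singularities of the coupling}

By (\ref{F}), ${\rm Im}\,F(z)$ has the sign of ${\rm Im}\,z$, and on the cut
${\rm Im}\,F(-s+i0)=\pi\omega(s)\neq0$ for $s>4$. On the real interval $z>-4$,
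$F$ increases. Hence $F$ has at most one zero, which is real. Since $F(0)=f$ and
$F(-4)=\ln(m^2/\Lambda^2)-4\pi/(11\sqrt3)$, the critical masses are
\be\label{crit}
m_L=\Lambda\,e^{c/2-1}=0.4072\Lambda,\qquad
m_c=\Lambda\,e^{2\pi/(11\sqrt3)}=1.39\Lambda .
\ee
For $m<m_L$ the zero is a Landau pole of the coupling. For $m_L<m<m_c$ it lies
at a timelike point $z=-s_0$, $0<s_0<4$. For $m>m_c$ it is absent. The value of
$m_L$ agrees with \cite{C09,S09}. The value $m_c\simeq1.2\Lambda$ quoted there
corresponds to half the exponent in (\ref{crit}).

At infinity $1/F\sim1/\ln z$ in every direction. Cauchy's theorem therefore
gives, for every $m>m_L$,
\be\label{KL}
b\bar g^2(z)=\frac{r}{z+s_0}+\int_4^\infty
\frac{\omega(s)}{|F(-s+i0)|^2}\,\frac{ds}{s+z},
\ee
with $r=1/F'(-s_0)>0$ for $m<m_c$ and $r=0$ otherwise. (At $m=m_c$ the
threshold singularity is an integrable inverse square root.) This
K\"all\'en-Lehmann representation was stated for large $m$ in \cite{C09} and
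disputed on numerical grounds in \cite{S09}. The density falls only like
$1/\ln^2s$, so stopping the integral at $s_{\max}$ loses about
$1/\ln s_{\max}$. This may explain the mismatch found there. From now on
$m>m_L$, that is, $f>0$.

\subsection{The threshold}

In position space ${\cal K}$ is multiplication by
\be
V(x)=\int\frac{d^4q}{4\pi^2}\,\frac{\lambda(q^2)}{q^2}\,e^{iqx},\qquad
\int d^4x\,V^2=\pi^2\lambda_0^2\,I,\qquad
I\equiv\int_0^\infty\frac{dz}{zR^2}<\infty .
\ee
By (\ref{KL}), $D$ is a product of two positive superpositions of the functions
$e^{-\tau z}$. It is thus such a superposition itself, and $V\geq0$. Define
\be\label{E}
E=\sup_\sigma\frac{\int d^4k\,\sigma{\cal K}\sigma}{\int d^4k\,k^2\sigma^2}
=\sup_\psi\frac{\int d^4x\,V\psi^2}{\int d^4x\,|\nabla\psi|^2},
\ee
the suprema being over radial functions. The sharp Sobolev inequality in four
dimensions is $\|\psi\|_4^2\leq\frac{\sqrt6}{8\pi}\|\nabla\psi\|_2^2$
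\cite{T76}. Combining it with the Schwarz inequality, as in the bound state
criteria of \cite{GMGT}, we get
\be\label{up}
E\leq\lambda_0\sqrt{3I/32}.
\ee

The number $E$ is the norm of the positive operator
$H=|k|^{-1}{\cal K}|k|^{-1}$ on radial $L^2$ functions. This operator is
compact. For bounded $V$ of compact support this is Rellich's theorem. Such $V$
are dense in $L^2$, and (\ref{up}) controls the error. Since the kernel of $H$
is positive, the top eigenfunction can be taken nonnegative. For $f<f'$ we have
$f/f'\leq R_f/R_{f'}<1$, and so $(f/f')E(f)\leq E(f')<E(f)$. Thus $E$ is
continuous and strictly decreasing in $m$.

We next show that the threshold is $E=1$. The criterion itself is known
\cite{AJ88,R26}. We give the short proof for the class (\ref{class}), because
its first half is needed again below. Put
\be
n=\frac{B^2}{k^2A^2+B^2},\qquad 0\leq n<1 .
\ee
If $A$ is bounded below by a positive constant, (\ref{class}) makes $n$
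integrable. We have $B\sigma=n$ and $k^2\sigma^2=n(1-n)/A^2$. Multiplying
(\ref{Beq}) by $\sigma$ and integrating gives
\be\label{key}
\int d^4k\;n\leq E\int d^4k\,\frac{n(1-n)}{A^2}.
\ee
If $A\geq1$ and $E\leq1$, this forces $n=0$.

Conversely, let $A=1$ and $E>1$. With $T=H^{1/2}$ and $x_+=\max(x,0)$, consider
\be
W[g]=\|g\|_2^2-\int d^4k\,\ln\big[1+(Tg)_+^2\big].
\ee
Because $T$ is compact, the region $|k|>L$ contributes at most
$\frac12\|g\|_2^2$ to the integral once $L$ is large. The region $|k|<L$
contributes at most a constant times $\|g\|_2$, since $\ln(1+x^2)\leq2|x|$.
Hence $W$ is coercive. Compactness also makes the integral weakly continuous,
so $W$ has a minimizer $g$. The minimum is negative, as one sees from a small
multiple of the top eigenfunction of $H$. The function $G=Tg$ then satisfies
$G=H[G_+/(1+G_+^2)]$ with $G_+\not\equiv0$, and so $G>0$. Therefore $B=|k|G$
solves (\ref{Beq}) and obeys (\ref{class}).

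\subsection{Location of the threshold}

A lower bound on $E$ follows from the trial function
\be
\psi(x)=\frac{1-(1+|x|)e^{-|x|}}{x^2}=\int_0^1d\xi\,\xi\,e^{-\xi|x|}.
\ee
It satisfies $-\Delta\psi=e^{-|x|}/|x|$, from which
$\int|\nabla\psi|^2=\pi^2/2$. The Fourier transform of $e^{-\xi|x|}$ is
$12\pi^2\xi(\xi^2+q^2)^{-5/2}$. That of $\psi^2$ is therefore
$4\pi^2w(q^2)/q^2$, where
\begin{align}
w(y)&=3y\int_0^1\!\!\int_0^1
\frac{\xi\xi'(\xi+\xi')\,d\xi\,d\xi'}{[(\xi+\xi')^2+y]^{5/2}}\label{w}\\
&=y\Big[\arsinh\frac1{\sqrt y}-\frac12\arsinh\frac2{\sqrt y}\Big]
-\sqrt{1+y}+\frac{2+y}{\sqrt{4+y}}.\nonumber
\end{align}
Inserting $\psi(\sqrt3\,x)$ into (\ref{E}) we obtain
\be\label{low}
E\geq2\lambda_0\int_0^\infty\frac{dz}z\,\frac{w(z/3)}{R(z)}.
\ee

The integrals in (\ref{up}) and (\ref{low}) are evaluated with the following
result (\cite{TW14}, Theorem 5.1). Let $\Phi$ be analytic for
$|{\rm Im}\,t|<d$ and tend to zero uniformly at infinity in this strip. If
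$\int dt\,|\Phi(t+i\phi)|\leq C$ for $|\phi|<d$, then
\be
\Big|h\sum_{l\in{\mathbb Z}}\Phi(lh)-\int dt\,\Phi(t)\Big|
\leq\frac{2C}{e^{2\pi d/h}-1}.
\ee
Take $t=\ln z$, $d=2\pi/3$ and $h=\ln3$. In the strip,
$|z+s|\geq(|z|+s)/2$ for all $s\geq0$. The positive representations (\ref{KL})
and (\ref{w}) then give
\be
|1/R(z)|\leq4/R(|z|),\qquad |w(z)|\leq2^{5/2}w(|z|).
\ee
For both integrands $C$ is thus at most $2^{9/2}$ times the integral itself.
Since $e^{2\pi d/h}>1.59\times10^5$, the relative error is below
$3\times10^{-4}$.

We keep the ten terms
\be
\Sigma_-=\sum_{l=-4}^5\frac{w(3^{l-1})}{R(3^l)},\qquad
\Sigma_+=\sum_{l=-4}^5\frac1{R(3^l)^2}.
\ee
In the lower bound the other terms are positive and are dropped. In the upper
bound they are estimated by (\ref{tails}). For $l\leq-5$ this gives a geometric
series. For $l\geq6$, convexity bounds the sum by an integral starting at
$l=5.5$. The result is
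\be\label{both}
\frac{2h\Sigma_-}{1.0003}\leq\frac E{\lambda_0}\leq
\left\{\frac{3}{32\times0.9997}\Big[h\Sigma_++\frac h{8\cdot9^4f^2}
+\frac1{5.5h+f+c-2}\Big]\right\}^{1/2}.
\ee
Table~\ref{t1} lists the input, and Table~\ref{t2} the bounds.

\begin{table}[h]
\caption{The functions $R_0$ and $w$, and the terms of three of the sums. The
other sums follow from the first three columns and (\ref{R}).}\label{t1}
\begin{tabular}{c|cc|ccc}\hline
$z$&$R_0(z)$&$w(z/3)$&$w/R$&$R^{-2}$&$R^{-2}$\\
&&&$f=0.2869$&$f=0.3289$&$f=0.4105$\\\hline
1/81&0.19005&0.00514&0.00022&0.00136&0.00087\\
1/27&0.19418&0.01207&0.00147&0.01131&0.00732\\
1/9&0.20646&0.02630&0.00855&0.08184&0.05380\\
1/3&0.24225&0.05072&0.03649&0.41205&0.28166\\
1&0.34135&0.07921&0.08656&1.00170&0.74016\\
3&0.58453&0.08698&0.08995&0.95541&0.78056\\
9&1.06617&0.05777&0.04171&0.48792&0.43153\\
27&1.80456&0.02247&0.01069&0.21721&0.20104\\
81&2.72678&0.00593&0.00197&0.10681&0.10127\\
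243&3.74814&0.00129&0.00032&0.06012&0.05778\\\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Bounds from (\ref{both}). The value of $f$ is rounded up for lower
bounds and down for upper bounds, as monotonicity requires.}\label{t2}
\begin{tabular}{cccc}\hline
$m/\Lambda$&$f$&sum&$E/\lambda_0$\\\hline
0.455&0.2220&$\Sigma_-=0.3149$&$>0.691$\\
0.462&0.2524&$\Sigma_+=4.3295$&$<0.684$\\
0.47&0.2869&$\Sigma_-=0.2779$&$>0.610$\\
0.48&0.3289&$\Sigma_+=3.3357$&$<0.6036$\\
0.50&0.4105&$\Sigma_+=2.6560$&$<0.543$\\
0.55&0.6010&$\Sigma_+=1.7580$&$<0.448$\\
$m_c/\Lambda$&2.4560&$\Sigma_+=0.3000$&$<0.213$\\\hline
\end{tabular}
\end{table}

The threshold $E=1$ means $E/\lambda_0=11/16=0.6875$ for $N_f=0$, and
$E/\lambda_0=29/48=0.6041\ldots$ for $N_f=2$. The first four rows of
Table~\ref{t2} therefore prove statement (i). For $N_f=2$ the critical value of
$\alpha(0)=1/(4\pi bf)$ lies between $3.9$ and $4.6$. At $\alpha(0)=2$, which
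corresponds to $m=0.56\Lambda$, no quark mass is generated.

\subsection{The coupled equations}

Statement (ii) follows from a criterion which does not depend on the form
(\ref{D}).

\emph{Let a smooth coupling $\lambda(z)$ rise from $\lambda(0)=0$ to a single
maximum $\lambda_*$ and then decrease to zero. If}
\be\label{criterion}
\lambda_*\leq1.6,\qquad E\leq0.912,
\ee
\emph{then (\ref{Beq}) and (\ref{Aeq}) have no symmetry breaking solution with
$A\geq0.3$.}

The idea is that a quark mass can lower $A$, but in the $L^2$ norm this gains
less than the factor $1-n$ in (\ref{key}) loses. No a priori bound on $B$ is
then needed.

We first rewrite (\ref{Aeq}). Let $\theta$ be the angle between $p$ and $k$.
The square bracket equals $3p\cdot k-2p^2k^2\sin^2\theta/q^2$. We integrate its
first term by parts in $\theta$, a step familiar from nonlocal gauges
\cite{KM92}. The angular average of $D$ times the bracket becomes that of
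$-2p^2k^2\sin^2\theta\,(D'+D/q^2)$. Hence, with $u=(1-n)/A$,
\be\label{Anew}
A=1-\frac16\int_0^\infty dz\,\lambda'(z)\,M_zu=1+\kappa_+u-\kappa_-u .
\ee
Here $(M_zu)(p)$ is the average of $\sin^2\theta\,u(p-q)$ over the sphere
$q^2=z$. The operators
\be
\kappa_-=\frac16\int_0^{z_*}dz\,\lambda'M_z,\qquad
\kappa_+=\frac16\int_{z_*}^\infty dz\,|\lambda'|M_z
\ee
preserve positivity, and each of the two measures $|\lambda'|dz$ has total
weight $\lambda_*$. A related splitting by sign is used for the existence proof
in \cite{R26}.

We need two facts about $M_z$. Let $\phi$ be the angle between $p$ and $q$, so
that $\sin^2\theta=z\sin^2\phi/k^2$. The Chebyshev expansion of $1/k^2$ gives
\be
M_z1=v(z/p^2),\qquad
v(y)=\frac{3y-y^2}4\ \ (y\leq1),\qquad v(y)=\frac34-\frac1{4y}\ \ (y\geq1).
\ee
This function increases and is less than $3/4$. Consequently
\be\label{NP}
\kappa_-1\leq\frac{\lambda_*}6\,v(z_*/p^2)\leq\kappa_+1
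\leq\frac{\lambda_*}8\leq0.2 ,
\ee
and $\kappa_-1\to0$ as $p\to\infty$.

The second fact is an $L^2$ bound. In the variables $x=p^2$ and $y=k^2$,
\be
\sqrt x\,(M_zu)(x)=\frac1{\pi z}\int dy\,\sin^3\theta\,\sqrt y\,u(y),
\ee
where the integral runs over triangles with sides $|p|,|k|,\sqrt z$. Let
$\chi=\pi-\theta-\phi$ be the third angle. Then $x=z\sin^2\chi/\sin^2\theta$,
$y=z\sin^2\phi/\sin^2\theta$ and $dx\,dy=4xy\,d\phi\,d\chi$. The squared
Hilbert-Schmidt norm of $M_z$ on radial functions in $L^2(d^4k)$ is thus
\be
\frac4{\pi^2}\iint_{\phi+\chi<\pi}d\phi\,d\chi\,
\sin^2\phi\,\sin^2\chi\,\sin^2(\phi+\chi)=\frac3{16}.
\ee
It follows that
\be\label{norm}
\|\kappa_\pm\|\leq\frac{\sqrt3}{24}\lambda_*<0.116 .
\ee

Now take a solution, and let $A_{\min}=\inf A\geq0.3$. Since
$0\leq u\leq1/A_{\min}$, (\ref{Anew}) gives
\be\label{first}
A\geq1-\frac{\kappa_-1}{A_{\min}},\qquad\mbox{hence}\qquad
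A_{\min}\geq1-\frac{0.2}{A_{\min}}.
\ee
This excludes $0.277<A_{\min}<0.723$, and so $A\geq a\equiv0.72$. Choose
$a_1=0.955$ and $a_2=1.21$. These satisfy
\be\label{box}
1+\frac{0.2}{a_1}\leq a_2,\qquad
1-0.2\Big(\frac1{a_1}-\frac1{a_2}\Big)\geq a_1 .
\ee
We measure the departure of $A$ from $[a_1,a_2]$ by $\delta_-=(a_1-A)_+$ and
$\delta_+=(A-a_2)_+$. By (\ref{first}), $\delta_-$ is bounded and has bounded
support, so it is in $L^2$. Pointwise,
\be\label{ubox}
\frac1{a_2}-\frac{\delta_+}{a_2^2}-\frac na\;\leq\;u\;\leq\;
\frac1{a_1}+\frac{\delta_-}{aa_1}.
\ee

Insert (\ref{ubox}) into (\ref{Anew}). For an upper bound on $A$ we drop
$\kappa_-u$. For a lower bound we use (\ref{NP}) in the form
$\kappa_+1/a_2-\kappa_-1/a_1\geq-0.2(1/a_1-1/a_2)$. With (\ref{box}) this yields
\be
\delta_+\leq1.46\,\kappa_+\delta_-,\qquad
\delta_-\leq1.46\,\kappa_-\delta_-+0.69\,\kappa_+\delta_++1.39\,\kappa_+n .
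\ee
Taking $L^2$ norms with (\ref{norm}), we get
$\|\delta_+\|\leq0.17\|\delta_-\|$ and then
$\|\delta_-\|\leq0.184\|\delta_-\|+0.162\|n\|$. Therefore
\be\label{stab}
\|\delta_-\|\leq0.2\,\|n\| .
\ee
Finally, $A^{-2}\leq a_1^{-2}(1+3.3\,\delta_-)$, because $(a_1+a)/a^2<3.3$.
Also $E\leq0.912<a_1^2$. Inequality (\ref{key}) becomes
\be
\int d^4k\;n\leq\int d^4k\;n-\|n\|^2+3.3\,\|n\|\,\|\delta_-\|
\leq\int d^4k\;n-0.34\,\|n\|^2 .
\ee
Hence $n=0$, and the criterion is proved.

It remains to check (\ref{criterion}) for the PT propagator. By monotonicity it
suffices to take $(N_f,f)=(2,0.4105)$ and $(0,0.3289)$. Table~\ref{t2} gives
$E<0.90$ and $E<0.88$ respectively. To bound $\lambda_*$, note that $R$
decreases for $z\leq1$, since $R_0'<0.17<f$, and that $R>1.066$ for $z\geq9$.
For $1\leq z\leq9$, concavity and Table~\ref{t1} give
$R_0\geq0.2507+0.0906z$, so that
\be
R\geq f+0.2507+2\sqrt{0.0906f}.
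\ee
The right side exceeds $1.046$ in the first case and $0.924$ in the second. In
both cases $\lambda_*<1.59$. This proves statement (ii).

The hypothesis $A\geq0.3$ only selects the branch connected with perturbation
theory. Let the interaction be switched on gradually, starting from $A=1$. By
(\ref{first}), a continuous family of solutions cannot carry $A_{\min}$ across
the excluded interval.

\subsection{Stronger kernels}

Suppose that the kernel in (\ref{Beq}) is replaced by one whose modulus is at
most $\eta$ times larger, with or without a cutoff on the quark momenta. Then
(\ref{key}) holds with $\eta E$ in place of $E$. Symmetry breaking with
$A\geq1$ thus requires $\eta E>1$. Table~\ref{t2} gives two consequences for
$N_f\leq2$.

First, take the Feynman tensor structure $D\delta_{\mu\nu}$ and any cutoff.
Here $\eta=4/3$. The kernel of the equation for $A$ is proportional to the
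angular average of $D\,p\cdot k$, which is positive because $D$ decreases. Every
solution with $A>0$ therefore has $A\geq1$. Since
$\frac43\cdot\frac{48}{29}\cdot0.448<1$, none of them breaks the symmetry for
$m\geq0.55\Lambda$.

Second, a coupling without the timelike pole requires $m\geq m_c$, where
$E<0.353$. The kernel must then be enhanced by $\eta>2.8$. Even adjoint
fermions, for which $\eta=9/4$, do not condense there. For them $E<0.8$ and
$\lambda_*\leq\frac94\lambda_0/f<1.6$, so by (\ref{criterion}) this holds for
the coupled Landau gauge equations as well. The estimate with a frozen coupling
in \cite{C11} had suggested that adjoint fermions do condense.

\section{Conclusion}

For the PT propagator (\ref{D}) with two flavors, the ladder equation with
$A=1$ generates a quark mass without a Landau pole exactly when
$0.4072\Lambda<m<m_\chi$, where $0.47\Lambda<m_\chi<0.48\Lambda$. This interval
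is less than a quarter as wide as the earlier estimate \cite{S09}, and its upper
end is now known to about one percent. With a dynamical Landau gauge wave
function, symmetry breaking still requires $m<\Lambda/2$. For that system we
have proved only the upper limit, and its actual threshold may be lower.

These statements concern the one-dressed-loop propagator and the ladder
truncation, not full QCD. Within this model the coupling always has a positive
spectral representation, but that representation contains a timelike pole
whenever chiral symmetry is broken. A gluon heavy enough to remove the pole can
give mass to the quarks only if the vertex or a confining interaction
strengthens the kernel almost threefold.

\begin{thebibliography}{99}
\bibitem{C82} J.~M.~Cornwall, Phys. Rev. D {\bf 26}, 1453 (1982).
\bibitem{CH86} J.~M.~Cornwall and W.-S.~Hou, Phys. Rev. D {\bf 34}, 585 (1986).
\bibitem{BP09} D.~Binosi and J.~Papavassiliou, Phys. Rep. {\bf 479}, 1 (2009).
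\bibitem{C09} J.~M.~Cornwall, Phys. Rev. D {\bf 80}, 096001 (2009),
arXiv:0904.3758.
\bibitem{S09} V.~\v{S}auli, arXiv:0906.2818.
\bibitem{HH91} B.~Haeri and M.~B.~Haeri, Phys. Rev. D {\bf 43}, 3732 (1991).
\bibitem{PC91} J.~Papavassiliou and J.~M.~Cornwall, Phys. Rev. D {\bf 44}, 1285
(1991).
\bibitem{NR97} A.~A.~Natale and P.~S.~Rodrigues da Silva, arXiv:hep-ph/9611441.
\bibitem{C11} J.~M.~Cornwall, Phys. Rev. D {\bf 83}, 076001 (2011),
arXiv:1011.3524.
\bibitem{PRSTW} M.~Pel\'aez, U.~Reinosa, J.~Serreau, M.~Tissier and
N.~Wschebor, arXiv:2010.13689.
\bibitem{AP11} A.~C.~Aguilar and J.~Papavassiliou, Phys. Rev. D {\bf 83}, 014013
(2011).
\bibitem{MN74} T.~Maskawa and H.~Nakajima, Prog. Theor. Phys. {\bf 52}, 1326
(1974).
\bibitem{AJ88} D.~Atkinson and P.~W.~Johnson, Phys. Rev. D {\bf 37}, 2296
(1988).
\bibitem{R26} A.~Roberts, arXiv:2601.11752.
\bibitem{RW94} C.~D.~Roberts and A.~G.~Williams, Prog. Part. Nucl. Phys.
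{\bf 33}, 477 (1994).
\bibitem{T76} G.~Talenti, Ann. Mat. Pura Appl. {\bf 110}, 353 (1976).
\bibitem{GMGT} V.~Glaser, A.~Martin, H.~Grosse and W.~Thirring, in
\emph{Studies in Mathematical Physics} (Princeton University Press, 1976),
p.~169.
\bibitem{TW14} L.~N.~Trefethen and J.~A.~C.~Weideman, SIAM Rev. {\bf 56}, 385
(2014).
\bibitem{KM92} T.~Kugo and M.~G.~Mitchard, Phys. Lett. B {\bf 282}, 162 (1992).
\end{thebibliography}

\end{document}
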